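\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mmd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\title[Weak type constants of nontangential maximal functions]{Sharp weak type constants for nontangential maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nontangential Hardy--Littlewood maximal operators $M^\alpha$ on the line join the centered operator ($\alpha=0$) to the uncentered one ($\alpha=1$). Ramos asked for their best weak type $(1,1)$ constants, which were known only at these two endpoints. We determine the constant for every $\alpha\ge\sqrt5-2$. It equals $\frac32(1+\alpha)$ up to $\alpha=\frac13$, and $2$ from there to $\alpha=1$. Thus the conjecture of Carbery and Soria that equally spaced Dirac masses are extremal, which is false for the centered operator, becomes true at aperture $\sqrt5-2$. We also construct examples showing that it fails at every smaller aperture.
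\end{abstract}
\maketitle

\section{Introduction}

For a locally integrable function $f$ on the real line, the centered and uncentered Hardy--Littlewood maximal functions are
\[
Mf(x)=\sup_{t>0}\frac1{2t}\int_{x-t}^{x+t}|f(s)|\,\mmd s,\qquad \tilde Mf(x)=\sup_{I\ni x}\frac1{|I|}\int_I|f(s)|\,\mmd s .
\]
Both operators are of weak type $(1,1)$, but their best constants are of very different natures. For $\tilde M$ the constant is $2$. This goes back to F. Riesz \cite{riesz}, and a single Dirac mass shows that it is sharp.

For $M$, Carbery and Soria conjectured the value $\frac32$, which is produced by equally spaced equal masses (see \cite[Problem 7.74c]{BH} and \cite{MS}). Aldaz \cite{aldaz} disproved the conjecture. Melas \cite{melas1,melas2} then showed, by a long combinatorial argument, that the best constant is
\begin{equation}\label{melas}
C_0=\frac{11+\sqrt{61}}{12}=1.5675\ldots
\end{equation}
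The norms on $L^p(\R)$ are known as well. They are due to Grafakos and Montgomery-Smith \cite{GM} for $\tilde M$ and to Madrid \cite{madrid} for $M$.

The two operators are the cases $\alpha=0$ and $\alpha=1$ of the \emph{nontangential} maximal function
\[
M^\alpha f(x)=\sup_{|x-y|\le\alpha t}\frac1{2t}\int_{y-t}^{y+t}|f(s)|\,\mmd s .
\]
Ramos \cite{ramos} used this family to approach the centered operator from the uncentered side, and proved the sharp variation inequality $\V(M^\alpha f)\le\V(f)$ for $\alpha\ge\frac13$. In \cite[Section 5.1]{ramos} he asked for the least constant $C_\alpha$ such that
\[
|\{x\in\R\colon M^\alpha f(x)>\lambda\}|\le\frac{C_\alpha}{\lambda}\|f\|_1\qquad\text{for all }f\in L^1(\R),\ \lambda>0 .
\]
He recorded the bounds $C_0\le C_\alpha\le2$ for $0<\alpha<1$. We are not aware of any $\alpha$ in this range for which the value has been found since. Our first result gives it for all $\alpha\ge\sqrt5-2=0.236\ldots$

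\begin{theorem}\label{main}
We have
\[
C_\alpha=\begin{cases}\frac32(1+\alpha),&\text{if }\sqrt5-2\le\alpha\le\frac13,\\[2pt] 2,&\text{if }\frac13\le\alpha\le1,\\[2pt] 1+\alpha,&\text{if }\alpha\ge1 .\end{cases}
\]
\end{theorem}

The last two lines are elementary, and the substance of the theorem is the upper bound in the first. The number $\frac32(1+\alpha)$ is what equally spaced equal masses give when $\alpha\le\frac13$. The first line is therefore the Carbery--Soria conjecture for $M^\alpha$.

The proof is an induction on the number of atoms of a discrete measure. Its main tool is Lemma \ref{cut}, which cuts a configuration at an atom. All the mass that acts across the cut is collapsed into that atom, at a controlled cost. This disposes of every configuration except those in which the two extreme atoms interact. For these, the aperture $\sqrt5-2$ is the one at which an atom that interacts with both extreme atoms is forced to waste part of its mass.

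Our second result shows that this threshold belongs to the problem and not to the method.

\begin{theorem}\label{below}
Let $0<\alpha<\sqrt5-2$, and put
\[
\sigma=\frac{1+\alpha}{1-\alpha},\qquad \beta=\min\Big\{1,\ \frac32\Big(1+\frac1\sigma-\sigma\Big)\Big\}.
\]
Then $\beta>0$ and
\[
\frac{1+\alpha}2\Big(3+\frac{\beta}{6\sigma+4-\beta}\Big)\le C_\alpha\le\min\Big\{(1+\alpha)C_0,\ \frac32(\sqrt5-1)\Big\}.
\]
In particular, $C_\alpha>\frac32(1+\alpha)$.
\end{theorem}

Thus, for $0\le\alpha\le\frac13$, equally spaced equal masses give the best constant if and only if $\alpha\ge\sqrt5-2$. Below the threshold we do not obtain the exact value of $C_\alpha$. Numerically, the two bounds in Theorem \ref{below} differ by less than four per cent. We also do not settle the conjecture $\V(Mf)\le\V(f)$ that motivated \cite{ramos}.

The framework of Section \ref{basic} is not new. The passage to Dirac masses is due to de Guzm\'an \cite{guzman} and to Men\'arguez and Soria \cite{MS}. The intervals $I_{i,j}$, the reduction to separated measures, the reflection device and the use of induction on the number of atoms are taken from Melas \cite{melas1,melas2}. We include the proofs for positive aperture. The examples behind Theorem \ref{below} are modeled on those of Aldaz and Melas. The only results we use without proof are $C_1=2$ and, for one of the upper bounds in Theorem \ref{below}, the value \eqref{melas}.

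\section{Basic definitions and properties}\label{basic}

Throughout, $\alpha>0$ and
\[
v=\frac2{1+\alpha},\qquad \varphi=\frac{1+\sqrt5}2 .
\]
The apertures $1$, $\frac13$ and $\sqrt5-2$ correspond to $v=1$, $\frac32$ and $\varphi$. We will use the identities $\varphi-1=\varphi^{-1}$ and $\varphi^{-1}+\varphi^{-2}=1$.

By a \emph{measure} we mean a finite sum
\[
\mu=\sum_{i=1}^nk_i\delta_{y_i},\qquad k_i>0,\quad y_1<\dots<y_n .
\]
We write $K_i^j=k_i+\dots+k_j$, with $K_i^j=0$ if $j<i$, and $\|\mu\|=K_1^n$. A pair $(i,j)$ with $i\le j$ is a \emph{link} if
\[
y_j-y_i\le vK_i^j .
\]
Every pair $(i,i)$ is a link. We set
\[
I_{i,j}=[\,y_j-K_i^j,\ y_i+K_i^j\,],\qquad E_v(\mu)=\bigcup_{(i,j)\text{ link}}I_{i,j},\qquad S(v)=\sup_\mu\frac{|E_v(\mu)|}{\|\mu\|}.
\]
The aperture enters only through the definition of a link. In particular, $S$ is non-decreasing in $v$.

\begin{lemm}[Discretization]\label{disc}
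We have $C_\alpha=S(v)/v$.
\end{lemm}

\begin{proof}
For $I=[a,b]$, the concentric interval of length $\alpha|I|$ is
\[
\alpha I=\big[\,b-|I|/v,\ a+|I|/v\,\big].
\]
Suppose that $0<|I|\le v\mu(I)$, and let $y_i,\dots,y_j$ be the atoms in $I$. Then $(i,j)$ is a link and $\alpha I\subset I_{i,j}$. Conversely, let $(i,j)$ be a link. As $I$ runs over the intervals of length $vK_i^j$ containing $[y_i,y_j]$, the intervals $\alpha I$ fill $I_{i,j}$.

Let $f\in L^1(\R)$ and let $A$ be a compact subset of the open set $\{M^\alpha f>1/v\}$. Each point of $A$ is interior to $\alpha I$ for some $I$ with $|I|<v\int_I|f|$, since we may enlarge $I$ slightly. Finitely many such intervals suffice to cover $A$, and their endpoints divide $\R$ into finitely many pieces. Concentrate the integral of $|f|$ over each piece at one of its interior points. The resulting measure satisfies $\|\mu\|=\|f\|_1$ and $A\subset E_v(\mu)$. By homogeneity, $C_\alpha\le S(v)/v$.

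For the converse, let $f=\mu*\frac1{2\varepsilon}\chi_{[-\varepsilon,\varepsilon]}$ and $k=\min_ik_i$. Enlarging the intervals of length $vK_i^j$ above by $\varepsilon$ on each side, we get $M^\alpha f\ge k/(vk+2\varepsilon)$ on $E_v(\mu)$. Letting $\varepsilon\to0$ gives $C_\alpha\ge |E_v(\mu)|/(v\|\mu\|)$.
\end{proof}

We will modify measures by means of the following observation. The ends of a link may be moved outwards, provided that its mass grows by at least the total displacement.

\begin{lemm}\label{dom}
Let $v\ge1$ and $b-a\le vK$. Suppose that $a'\ge a-r_1$, $b'\le b+r_2$ and $K'\ge K+r_1+r_2$, where $r_1,r_2\ge0$. Then
\[
b'-a'\le vK'\qquad\text{and}\qquad[b-K,a+K]\subset[b'-K',a'+K'] .
\]
\end{lemm}

\begin{proof}
We have $b'-a'\le vK+r_1+r_2\le vK'$. Also $b'-K'\le b-K$ and $a'+K'\ge a+K$.
\end{proof}

We call $\mu$ \emph{separated} if $y_{i+1}-y_i\ge k_i+k_{i+1}$ for all $i<n$. In that case the intervals $I_{i,i}$ have disjoint interiors, and
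\begin{equation}\label{sep}
y_j-y_i\ge K_i^j\quad\text{and}\quad I_{i,j}\subset[y_i,y_j]\qquad\text{whenever }i<j .
\end{equation}
In particular, the part of $E_v(\mu)$ to the left of $y_1$ has length $k_1$, and the part to the right of $y_n$ has length $k_n$. Deleting atoms preserves separation.

\begin{lemm}[Reduction to separated measures]\label{merge}
Let $v\ge1$. For every measure $\mu$ there is a separated measure $\mu'$ with $\|\mu'\|=\|\mu\|$ and $E_v(\mu)\subset E_v(\mu')$.
\end{lemm}

\begin{proof}
If $y_{i+1}-y_i<k_i+k_{i+1}$, we can choose a point
\[
y^*\in[y_i,y_{i+1}]\cap[y_{i+1}-k_i,\ y_i+k_{i+1}] .
\]
Replace the two atoms by $(k_i+k_{i+1})\delta_{y^*}$. For a link starting at $i+1$, the left end moves left by at most $k_i$, and the mass $k_i$ is gained. For a link ending at $i$, the right end moves right by at most $k_{i+1}$, and the mass $k_{i+1}$ is gained. In all other cases the ends stay fixed or move inwards. By Lemma \ref{dom}, the set $E_v$ does not decrease. After finitely many such steps the measure is separated.
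\end{proof}

\begin{lemm}[Reflection]\label{refl}
If $n\ge2$ and $[y_1,y_n]\subset E_v(\mu)$, then
\[
S(v)\ge\frac{2(y_n-y_1)}{2\|\mu\|-k_1-k_n}.
\]
\end{lemm}

\begin{proof}
Place $2L$ copies of $\mu$ in a row, reflecting every second one, so that consecutive copies share an extreme atom. Each shared atom is counted once. Links within a copy remain links, so $E_v$ contains an interval of length $2L(y_n-y_1)$. The total mass is $L(2\|\mu\|-k_1-k_n)+k_1$. Now let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Lower bounds and the range $\alpha\ge\frac13$}\label{easy}

A single atom gives $S(v)\ge2$, that is, $C_\alpha\ge1+\alpha$. If $\alpha\ge1$ and $|x-y|\le\alpha t$, then $x$ and $[y-t,y+t]$ lie in a common interval of length $(1+\alpha)t$. Hence $M^\alpha f\le\frac{1+\alpha}2\tilde Mf$, and so $C_\alpha=1+\alpha$ in this range.

Let now $\alpha\le1$, and take $\mu=\delta_0+\delta_D$ with $D=\min\{2v,3\}$. The two atoms form a link, and the intervals $[-1,1]$, $[D-2,2]$ and $[D-1,D+1]$ cover $[0,D]$. Lemma \ref{refl} gives $S(v)\ge D$, that is,
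\[
C_\alpha\ge\min\Big\{2,\ \frac32(1+\alpha)\Big\}.
\]
Since $C_\alpha\le C_1=2$, this proves the theorem for $\frac13\le\alpha\le1$.

It remains to show that $S(v)\le3$ for $v\le\varphi$. By monotonicity and Lemma \ref{merge}, this follows from the next statement. \emph{For the rest of this section $v=\varphi$, and we write $E(\mu)=E_\varphi(\mu)$.}

\begin{prop}\label{key}
Every separated measure with $n\ge1$ atoms satisfies
\begin{equation}\label{goal}
|E(\mu)|\le3\|\mu\|-\frac{k_1+k_n}2 .
\end{equation}
\end{prop}

We argue by induction on $n$. For $n=1$ both sides equal $2k_1$.

\subsection{Cutting at an atom}

\begin{lemm}[Cutting Lemma]\label{cut}
Let $\mu$ be separated and let $1\le i\le j\le n$. Suppose that every link $(p,q)$ with $q>j$ satisfies $p\ge i$. Suppose also that Proposition \ref{key} holds for measures with $n-j+1$ atoms. Then
\[
|E(\mu)\cap[y_j,\infty)|\le\frac32k_j+\frac12K_i^{j-1}+3K_{j+1}^n-\frac12k_n .
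\]
\end{lemm}

\begin{proof}
If $j=n$, the left-hand side equals $k_n$ and the inequality is clear. Let $j<n$, put $t=K_i^{j-1}$, and consider the separated measure
\[
\nu=(k_j+t)\,\delta_{y_j-t}+\sum_{q>j}k_q\delta_{y_q}.
\]
Its first atom contributes the interval $J=[y_j-k_j-2t,\ y_j+k_j]$ to $E(\nu)$. We claim that $E(\mu)\cap[y_j,\infty)\subset E(\nu)$. Let $(p,q)$ be a link of $\mu$.
\begin{itemize}
\item If $q\le j$, then $I_{p,q}\cap[y_j,\infty)\subset J$ by separation.
\item If $p>j$, then $(p,q)$ is also a link of $\nu$, with the same interval.
\item If $p\le j<q$, then $p\ge i$. Put $r=K_i^{p-1}$. Separation gives $y_j-y_p\ge K_p^{j-1}=t-r$, that is, $y_j-t\ge y_p-r$. Moreover, $\nu([y_j-t,y_q])=K_p^q+r$. Hence $I_{p,q}\subset E(\nu)$ by Lemma \ref{dom}.
\end{itemize}
This proves the claim. Since $E(\nu)$ also contains the part of $J$ to the left of $y_j$, applying \eqref{goal} to $\nu$ gives
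\[
|E(\mu)\cap[y_j,\infty)|\le3\big(k_j+t+K_{j+1}^n\big)-\frac{k_j+t+k_n}2-(k_j+2t).
\]
This is the desired inequality.
\end{proof}

By reflection, the corresponding bound holds for $E(\mu)\cap(-\infty,y_j]$.

From now on, $\mu$ is separated with $n\ge2$ atoms, $E=E(\mu)$, and Proposition \ref{key} is known for fewer than $n$ atoms. We denote by
\[
\Delta=|E|-3\|\mu\|+\frac{k_1+k_n}2
\]
the excess in \eqref{goal}. We must show that $\Delta\le0$.

\subsection{The extreme atoms are not linked}\label{unlinked}

Suppose that $(1,n)$ is not a link. If $n=2$, then $|E|=2\|\mu\|$ and $\Delta<0$. Let $n\ge3$, and choose an index $h$ with $1<h<n$ such that $k_h$ is the largest of $k_2,\dots,k_{n-1}$.

If no link $(p,q)$ satisfies $p<h<q$, we apply Lemma \ref{cut} and its mirror image with $i=j=h$. The two bounds add up to exactly \eqref{goal}.

Otherwise, choose a link $(p,q)$ with $p<h<q$ for which $[y_p,y_q]$ is maximal under inclusion. Put
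\[
t=K_{p+1}^{q-1}\ge k_h .
\]
Since $(p,q)$ is a link,
\begin{equation}\label{middle}
|E\cap[y_p,y_q]|\le y_q-y_p\le\varphi(k_p+t+k_q).
\end{equation}
We have $(p,q)\ne(1,n)$, so after a reflection we may assume that $q<n$. In particular $k_q\le k_h\le t$. By maximality, every link $(p',q')$ with $q'>q$ has $p'\ge p+1$. Lemma \ref{cut} therefore gives
\begin{equation}\label{right}
|E\cap[y_q,\infty)|\le\frac32k_q+\frac12t+3K_{q+1}^n-\frac12k_n .
\end{equation}

\noindent\textit{Case (a): $p>1$.} Then $k_p\le t$ as well, and the mirror image of \eqref{right} holds at $y_p$. Adding it to \eqref{middle} and \eqref{right}, we obtain
\[
\Delta\le\Big(\varphi-\frac32\Big)(k_p+k_q)-(2-\varphi)t\le(3\varphi-5)t<0 .
\]

\noindent\textit{Case (b): $p=1$ and $k_1\le4t$.} The part of $E$ to the left of $y_1$ has length $k_1$. Adding this to \eqref{middle} and \eqref{right}, we obtain
\[
\Delta\le\Big(\varphi-\frac32\Big)(k_1+k_q)-\Big(\frac52-\varphi\Big)t\le(6\varphi-10)t<0 .
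\]

\noindent\textit{Case (c): $p=1$ and $k_1>4t$.} By maximality, every link $(1,q')$ has $q'\le q$. The intervals of these links lie in $[y_1-k_1,\ y_1+K_1^q]$, whose length is
\[
2k_1+t+k_q\le2k_1+2t\le\frac52k_1 .
\]
All other links are links of $\mu-k_1\delta_{y_1}$. By the induction hypothesis, they cover a set of measure at most $3(\|\mu\|-k_1)-\frac12k_n$. Hence $\Delta\le0$.

\subsection{The extreme atoms are linked}\label{linked}

Suppose now that $(1,n)$ is a link. We translate so that $y_1=0$, and write
\[
D=y_n,\qquad K=\|\mu\|,\qquad w=K-k_1-k_n,\qquad d=D-K .
\]
Since $|E\setminus[0,D]|=k_1+k_n$, inequality \eqref{goal} is equivalent to
\begin{equation}\label{goal2}
|E\cap[0,D]|\le\frac32(K+w).
\end{equation}
We may therefore assume that $\frac32(K+w)<D\le\varphi K$. This gives $d>0$ and
\begin{equation}\label{golden}
\varphi d\le\varphi(\varphi-1)K=K,\qquad w<\Big(\frac23\varphi-1\Big)K<(2-\varphi)K\le K-d .
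\end{equation}

The interval $I_{1,n}=[d,K]$ leaves two zones of length $d$ in $[0,D]$. Set
\[
\ell=|E\cap[0,d]|,\qquad\ell'=|E\cap[K,D]| .
\]
As $\ell,\ell'\le d$, we have
\[
|E\cap[0,D]|=K-d+\ell+\ell'\le K+\frac{\ell+\ell'}2 .
\]
Thus \eqref{goal2} will follow from
\begin{equation}\label{goal3}
\ell+\ell'\le K+3w .
\end{equation}

Let $j$ be the largest index smaller than $n$ such that $(1,j)$ is a link. Let $i$ be the smallest index larger than $1$ such that $(i,n)$ is a link. Put
\[
Q=K_1^j,\qquad P=K_i^n .
\]
Let $\mu^\circ$ be obtained from $\mu$ by deleting its two extreme atoms, and let $F=E(\mu^\circ)$, with $F=\emptyset$ if $n=2$. By the induction hypothesis, $|F|\le3w$.

Apart from $(1,n)$, the links starting at $1$ have their intervals in $(-\infty,Q]$, and those ending at $n$ have their intervals in $[D-P,\infty)$. Since $P,Q\le K$, it follows that
\begin{equation}\label{zones}
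\ell\le Q+|F\cap[0,d]|,\qquad\ell'\le P+|F\cap[K,D]| .
\end{equation}

\noindent\textit{Case (a): $P\le d$ and $Q\le d$.} Let $b=K_i^j$ be the mass counted in both $P$ and $Q$, so that $P+Q\le K+b$. If $i\le l\le j$, then \eqref{golden} gives
\[
y_l\le y_j\le\varphi Q\le K,\qquad y_l\ge y_i\ge D-\varphi P\ge d .
\]
So $I_{l,l}$ is centered in $[d,K]$. Since $k_l\le w<K-d$, it meets $[d,K]$ in a set of measure at least $k_l$. These intervals lie in $F$ and have disjoint interiors, so $|F\cap[d,K]|\ge b$. By \eqref{zones},
\[
\ell+\ell'\le(K+b)+(3w-b),
\]
which is \eqref{goal3}.

\medskip
\noindent\textit{Case (b): $P>d$ or $Q>d$.} After a reflection, we may assume that $Q>d$. We use the bounds $\ell\le d$ and $P\le K-k_1$. If $d\le k_1$, these and \eqref{zones} already give \eqref{goal3}.

So let $k_1<d<Q$. Then $1<j<n$, and we put
\[
k=k_j,\qquad t=K_2^{j-1},\qquad c=K_{j+1}^{n-1},\qquad\omega=Q-d .
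\]
Thus $w=t+k+c$ and $0<\omega<k+t$. Moreover,
\begin{equation}\label{dP}
d+P\le(Q-\omega)+(K-k_1)=K+k+t-\omega .
\end{equation}

We split $F\cap[K,D]$ at $y_j$. Apply Lemma \ref{cut} to $\mu^\circ$ at the atom $y_j$, allowing all the earlier atoms to act across the cut. This gives
\begin{equation}\label{Fright}
|F\cap[y_j,\infty)|\le\frac32k+\frac12t+3c .
\end{equation}
Let $s=|F\cap[K,y_j]|$, with $s=0$ if $y_j\le K$. We claim that
\begin{equation}\label{two}
s\le\varphi\omega\qquad\text{and}\qquad s\le k+4t .
\end{equation}
The first bound holds because $y_j\le\varphi Q=\varphi d+\varphi\omega\le K+\varphi\omega$. For the second, we sort the links $(p,q)$ of $\mu^\circ$, keeping the indices of $\mu$.
\begin{itemize}
\item Those with $q<j$ cover a set of measure at most $3t$, by the induction hypothesis.
\item If $p\le j\le q$, the left endpoint of $I_{p,q}$ is $y_q-K_p^q\ge y_j-K_p^j\ge y_j-k-t$, by separation.
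\item If $p>j$, then $I_{p,q}$ lies to the right of $y_j$.
\end{itemize}
Hence $s\le3t+(k+t)$, as claimed.

The first bound in \eqref{two} implies both $s-\omega\le\varphi^{-1}\omega$ and $s-\omega\le\varphi^{-2}s$. Adding these and using the second bound, we get
\[
2(s-\omega)\le\varphi^{-1}(k+t)+\varphi^{-2}(k+4t)=k+(1+3\varphi^{-2})t\le k+3t .
\]
Together with \eqref{zones}, \eqref{dP} and \eqref{Fright}, this yields
\[
\ell+\ell'\le d+P+s+\frac32k+\frac12t+3c\le K+\frac52k+\frac32t+3c+(s-\omega)\le K+3w .
\]
So \eqref{goal3} holds in this case too. The induction is complete, which proves Proposition \ref{key} and Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{below}}

\subsection{The upper bounds}

If $|x-y|\le\alpha t$, then $[y-t,y+t]$ lies in the interval of radius $(1+\alpha)t$ centered at $x$. Hence $M^\alpha f\le(1+\alpha)Mf$ and $C_\alpha\le(1+\alpha)C_0$. Since $M^\alpha f$ increases with $\alpha$, Theorem \ref{main} also gives $C_\alpha\le C_{\sqrt5-2}=\frac32(\sqrt5-1)$.

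\subsection{Examples for $\alpha<\sqrt5-2$}

Here $\varphi<v<2$ and $\sigma=1/(v-1)\in(1,\varphi)$. Therefore
\[
\eta:=1+\frac1\sigma-\sigma>0,
\]
and $\beta=\min\{1,\frac32\eta\}>0$.

We place a long row of unit masses between two large ones. The row will lie outside the interval $I_{1,n}$, and yet a fixed proportion of it will be linked to both large masses. This is the situation that was ruled out in Section \ref{linked}.

Let $N$ be a large integer and $r=\lfloor\beta N\rfloor-1$. Then $1\le r\le N$ and $2r\le3\eta N-2$. Put
\[
P=3\sigma N,\qquad d=P+3N-1,\qquad m=d-r,\qquad m'=P-N,
\]
\[
K=m+m'+N=d+P-r,\qquad D=K+d .
\]
We consider the measure
\[
\mu=m\,\delta_0+\sum_{i=1}^N\delta_{x_i}+m'\,\delta_D,\qquad x_i=K+3i-2,
\]
of total mass $K$. We check in four steps that $[0,D]\subset E_v(\mu)$.

\begin{enumerate}
\item \textit{The interval $[0,d]$.} We have $(v-1)d-P=3\eta N-\frac1\sigma\ge2r$. Hence
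\[
K+3r=d+P+2r\le vd=v(m+r).
\]
As $v<3$, it follows that $x_i\le v(m+i)-2$ for $1\le i\le r$. So the atoms at $0$ and $x_i$ form a link. Its interval has right endpoint $m+i$ and length $2(m+i)-x_i\ge2$. These intervals and $[-m,m]$ cover $[0,m+r]=[0,d]$.

\item \textit{The interval $[d,K]$.} We have
\[
K-\sigma d=3\sigma\eta N+(\sigma-1)-r\ge0 .
\]
Thus $d\le(v-1)K$, that is, $D\le vK$. The extreme atoms form a link, and its interval is $[d,K]$.

\item \textit{The interval $[K,D-P]$.} Consecutive unit atoms form links, because $3\le2v$. As in Section \ref{easy}, the row covers $[x_1-1,x_N+1]=[K,D-P]$.

\item \textit{The interval $[D-P,D]$.} For $1\le l\le N$, the $l$-th unit atom from the right is at distance $P+3l-2$ from $D$. Since $vP=P+3N$,
\[
v(m'+l)=vP-v(N-l)\ge P+3l .
\]
So this atom and the atom at $D$ form a link. Its interval has left endpoint $D-m'-l$ and length at least $2$. These intervals and $[D-m',D+m']$ cover $[D-P,D]$.
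\end{enumerate}

Now $2\|\mu\|-m-m'=K+N=(6\sigma+4)N-r-1$, while $2D=3(K+N)+r-1$. By Lemma \ref{refl},
\[
S(v)\ge3+\frac{r-1}{(6\sigma+4)N-r-1}.
\]
Letting $N\to\infty$ and applying Lemma \ref{disc} gives the lower bound in Theorem \ref{below}.\qed

\section{Comments and remarks}

\subsection{The two thresholds}

By Theorems \ref{main} and \ref{below}, $C_\alpha$ equals the uncentered constant $2$ exactly when $\frac13\le\alpha\le1$. The value $\frac13$ is also the threshold for the absence of detached local maxima found in \cite[Theorems 1 and 2]{ramos}. The same configuration explains both facts. For two equal masses, $\frac13$ is the least aperture at which the maximal function stays at or above its value at the midpoint on the whole segment between them.

The threshold $\sqrt5-2$ has a different origin. The estimates of Section \ref{unlinked} need only $v\le\frac53$. The golden ratio enters through the inequality $v(v-1)\le1$ in \eqref{golden}, and the examples of Section 4 exist as soon as that inequality fails.

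\subsection{Equality cases}

Proposition \ref{key} is sharp for every $n$: if $\mu$ consists of $n$ unit masses at spacing $3$, both sides of \eqref{goal} equal $3n-1$. The deficit $\frac12(k_1+k_n)$ is always positive. Together with Lemma \ref{merge}, this shows that for $\sqrt5-2\le\alpha\le\frac13$ no finite combination of Dirac masses attains the constant. The corresponding fact for the centered operator is \cite[Theorem 3]{melas2}.

\subsection{Open problems}

The exact value of $C_\alpha$ for $0<\alpha<\sqrt5-2$ remains open. In this range $C_\alpha$ is non-decreasing, while $C_\alpha/(1+\alpha)=S(v)/2$ is non-increasing and passes from Melas' constant to $\frac32$. A complete answer would therefore contain the main theorem of \cite{melas2} as a limiting case.

The variation inequality $\V(Mf)\le\V(f)$ also remains open; see \cite{CW} for its current status. Our argument relies on the fact that level sets grow when mass is added or concentrated. The total variation has no such monotonicity.

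\end{document}
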